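# Prescribing the jump: Néron–Severi lattices in families of hyperkähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oguiso proved that the Picard number jumps on a dense set in every non-trivial holomorphic family of hyperkähler manifolds over a disc. We show that the new classes can be prescribed. In any family with d moduli, projective or not, every lattice of possible signature and of rank at most min(d, b₂−3) appears on a dense set, even within a single orbit of any arithmetic group. The rank bound is sharp. We also find the growth rate and limiting distribution of these jumps, compute the resulting Néron–Severi lattices when the rank is less than d, and classify the sets of Picard numbers that occur over a disc. As an application, we answer a question of Amerik, Soldatenkov and Verbitsky on automorphism groups.

## 1. Introduction

### Setting

Let $\mathcal X\to B$ be a smooth proper family of hyperkähler (irreducible holomorphic symplectic) manifolds over a connected complex manifold. Fix a marking $H^2(X_t,\mathbb Z)\cong\Lambda$; one always exists locally. Put $b=\operatorname{rk}\Lambda$ and $V=\Lambda_{\mathbb R}$. The Beauville–Bogomolov–Fujiki form on $V$ has signature $(3,b-3)$. The period map
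$$B\to D=\{[\omega]\in\mathbb P(\Lambda_{\mathbb C}):(\omega,\omega)=0,\ (\omega,\bar\omega)>0\},\qquad t\mapsto[\omega_t],$$
is holomorphic, and it is a local isomorphism for a Kuranishi family. We have $NS(X_t)=\Lambda\cap\omega_t^\perp$, of rank $\rho(X_t)$. We write:

- $d$ for the generic rank of the period map, so a non-trivial family over a disc has $d=1$;
- $N=\bigcap_t NS(X_t)$ for the Néron–Severi lattice of a very general fibre;
- $V_t=H^{1,1}(X_t,\mathbb R)$, which has signature $(1,b-3)$.

For a sublattice or subspace $W$ of rank $r$, put $Z(W)=\{t: W\perp\omega_t\}$. Let $Z^\circ(W)\subset Z(W)$ be the set where the $r$ defining equations have independent differentials. It is smooth of codimension $r$. If $W$ is a sublattice and $t\in Z^\circ(W)$, then $W\cap N=0$, so $\rho(X_t)\ge\operatorname{rk}N+r$.

Call a sublattice or real subspace *admissible* if it is orthogonal to some positive definite plane in $V$. Every sublattice of a Néron–Severi lattice is admissible. In rank $r\le b-3$, admissible means negative definite, or of signature $(1,r-1)$, or negative semidefinite with a one-dimensional radical.

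### Previous results

Oguiso [O1, Theorem 1] proved that $\{t:\rho(X_t)>\operatorname{rk}N\}$ is dense in any non-trivial family over a disc. He removed his algebraicity hypothesis in [O2]. The theorem says nothing about which classes appear. The strongest refinements I know are the following.

- **Fixed lattice, whole moduli space.** Loci of a fixed lattice type are dense in marked or polarised moduli spaces, by Anan'in–Verbitsky [AnV], Markman–Mehrotra [MM] and Mongardi–Pacienza [MP]. Such density does not pass to subfamilies.
- **Polarised discs.** Amerik–Soldatenkov–Verbitsky [ASV] show that suitable infinite collections of special divisors in a polarised moduli space meet every non-constant disc densely.
- **Polarised algebraic families.** Tayou [T] and Tayou–Tholozan [TT] prove equidistribution of Hodge loci. Khelifa–Urbanik [KU] prove density criteria that use all rational translates of a special subvariety. Baldi–Binyamini–Daw–Urbanik [BBDU, Corollary 8.6] show that Picard number exactly $d+1$ is dense in polarised K3 families over number fields with full monodromy.
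- **Twistor families.** Filip [F] counts and equidistributes elliptic fibrations in generic twistor families of K3 surfaces, with a power-saving error term.
- **Picard numbers over a disc.** Carini–Viganò [CV] realise $\{0,1\}$, $\{1,2\}$, $\{0,\dots,20\}$ and $\{1,\dots,20\}$ as sets of Picard numbers of K3 families.

### New results

Let $\Gamma\subset O(\Lambda)$ be any subgroup of finite index. Let $M\subset\Lambda$ be a primitive admissible sublattice of rank $r\ge1$.

**Theorem A.** *If $r\le\min(d,b-3)$, then $\bigcup_{\gamma\in\Gamma}Z^\circ(\gamma M)$ is dense in $B$.*

There is no hypothesis of projectivity, algebraicity or large monodromy. Both bounds on $r$ are sharp (Remark 5.2). For $b\ge4$, Oguiso's theorem follows from any single orbit of rank one. (For $b=3$ it is immediate, since the period map is then open.)

The next theorem makes Theorem A quantitative. Choose $\kappa_t\in V_t$ depending continuously on $t$, with $(\kappa_t,\kappa_t)=1$, for example normalised Kähler classes. For $M'\subset NS(X_t)$, let $\operatorname{ht}_t(M')$ be its covolume for the positive definite form $2(v,\kappa_t)^2-(v,v)$ on $V_t$.

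Take a local holomorphic lift $\omega$ of the period map with $(\omega_t,\bar\omega_t)=1$ at the point $t$. For $v\in V_t$, let $\ell_v\in T_t^*B$ be the differential of $s\mapsto(v,\omega_s)$ at $t$. Let $u_1,\dots,u_{b-3}$ be an orthonormal basis of the negative definite space $V_t\cap\kappa_t^\perp$. The forms
$$\alpha=i\,\ell_\kappa\wedge\bar\ell_\kappa,\qquad \beta=i\sum_j\ell_{u_j}\wedge\bar\ell_{u_j},\qquad \Theta_r=\beta^r+(b-2-r)\,\alpha\wedge\beta^{r-1}$$
do not depend on the lift or the basis.

**Theorem B.** *Suppose that $r\le b-3$ and that $M_{\mathbb Q}$ is not the split hyperbolic plane. There is $c=c(\Lambda,\Gamma,M)>0$, independent of the family, such that*
$$\lim_{T\to\infty}\frac1{T^{b-2}}\sum_{M'\in\Gamma M}\ \int_{\{t\in Z^\circ(M')\,:\ \operatorname{ht}_t(M')\le T\}}\eta\;=\;c\int_B\eta\wedge\Theta_r$$
*for every continuous compactly supported form $\eta$ of complementary bidegree. The form $\Theta_r$ is semipositive, and is non-zero exactly where the period map has rank at least $r$.*

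For a twistor family $\beta=0$, and we recover the shape of Filip's main term, including the exponent $20$. For a constant polarisation $\alpha=0$, and $\Theta_r$ is proportional to a power of the Chern form of the Hodge bundle, as in [T, TT]. We do not prove an error term.

Let $S\subset\Lambda_{\mathbb C}$ be the complex span of all the $\omega_t$.

**Theorem C.** *Suppose that $M$ is non-degenerate and $r<d$. For a dense set of $t$ there is $\gamma\in\Gamma$ with $t\in Z^\circ(\gamma M)$ and*
$$NS(X_t)=\Lambda\cap(S^\perp+\gamma M_{\mathbb C}).$$
*If $S=N_{\mathbb C}^\perp$, this is the saturation of $N+\gamma M$. If $S=\Lambda_{\mathbb C}$, it is exactly $\gamma M$.*

**Theorem D.** *Let $X$ be a hyperkähler manifold. Let $P\subset\{0,\dots,b-2\}$ have at least two elements, with $\min P=\rho(X)$. There is a family of small deformations of $X$ over a disc, with $N=NS(X)$, whose set of Picard numbers is exactly $P$, each value being taken on a dense set. If $N$ is non-degenerate, one can also arrange $S=N_{\mathbb C}^\perp$.*

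Thus Oguiso's condition $|P|\ge2$ is the only constraint on the set of Picard numbers over a disc. The case $P=\{0,20\}$ shows that Theorem C fails for $r=d=1$. The case $P=\{1,20\}$ shows that the conclusion of [BBDU, Corollary 8.6] can fail for polarised holomorphic families.

**Corollary E.**
1. *In every K3 family with $d\ge2$, elliptic surfaces with a section are dense. In every K3 family with $d\ge16$, Kummer surfaces are dense. The bounds $2$ and $16$ are optimal.*
2. *In every family of $K3^{[n]}$-type ($n\ge2$) with $d\ge1$, the fibres bimeromorphic to a Hilbert scheme (Douady space) of points on a K3 surface are dense.*

**Theorem F.** *In every polarised family with $d\ge1$ and $b\ge5$, the fibres with infinite automorphism group are dense.*

Theorem F is due to Oguiso [O2] for K3 surfaces. For *birational* automorphism groups, it was proved in [DORV] for the known deformation types and in [ASV] for $b\ge6$. The biregular statement is left open in [ASV, Remark 1.3].

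Oguiso's proof, like Green's density criterion, approximates a real linear condition by rational ones. A single orbit $\Gamma M$ is too sparse for this: if $M$ is non-degenerate, its orbit is discrete among non-degenerate subspaces. We use instead that the orbit accumulates at every *degenerate* admissible subspace, and that these subspaces suffice for transversality.

## 2. Proof of Theorem A

Put $k=b-3$ and assume $1\le r\le k$. Let $G=SO(V)^0$. The orbit $\Gamma M$ is a finite union of orbits of $\Gamma\cap G$, so for Theorems A–C we may assume $\Gamma\subset G$. Then $\Gamma$ is a lattice in $G$ [BH].

Let $\mathcal C$ be the manifold of non-zero decomposable vectors in $\bigwedge^rV$, modulo sign. Write $[w]$ for the subspace defined by $w\in\mathcal C$. Let $\Omega\subset\mathcal C$ be the open set where $[w]$ is admissible, and put
$$q(w_1\wedge\dots\wedge w_r)=\tfrac12(-1)^{r-1}\det\big((w_i,w_j)\big),\qquad \Omega_\lambda=\Omega\cap q^{-1}(\lambda).$$

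Choose an orthogonal decomposition $V=\langle x,y\rangle\oplus E'\oplus E''$. Here $x,y$ are isotropic with $(x,y)=1$, the space $E'$ is negative definite with orthonormal basis $e_2,\dots,e_r$, and $E''$ has signature $(2,k-r)$. Put
$$\sigma(\lambda)=(x+\lambda y)\wedge e_2\wedge\dots\wedge e_r\in\Omega_\lambda.$$

**Lemma 2.1.** *The group $G$ is transitive on each $\Omega_\lambda$. The maps $q:\Omega\to\mathbb R$ and $G\times\mathbb R\to\Omega$, $(g,\lambda)\mapsto g\sigma(\lambda)$, are surjective submersions.*

*Proof.* Let $w\in\Omega_\lambda$. The space $[w]$ lies in a space of signature $(1,k)$, so it contains a negative definite hyperplane. Hence $w$ is the wedge of vectors with the same Gram matrix as $x+\lambda y,e_2,\dots,e_r$. By Witt's theorem, $w\in O(V)\sigma(\lambda)$.

The stabiliser of $\sigma(\lambda)$ contains the reflection in a positive vector of $E''$. It also contains the map equal to $-1$ on $\langle x,y\rangle$ and to $1$ on its complement. These two elements generate $\pi_0O(V)$, so $w\in G\sigma(\lambda)$. The remaining claims follow from transitivity and $q(g\sigma(\lambda))=\lambda$. ∎

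Let $m\in\Omega$ be the wedge of a basis of $M$, and now fix $\lambda=q(m)$. After moving the decomposition by $G$, we may assume $m=\sigma(\lambda)$. Let $H\subset G$ be the stabiliser of $m$. Let $a_T\in G$ act by $x\mapsto Tx$, $y\mapsto T^{-1}y$, and trivially on $E=E'\oplus E''$. Then
$$a_Tm/T=\sigma(\lambda/T^2).\tag{1}$$

The group $G$ is connected, non-compact and simple with finite centre. So the Howe–Moore theorem [HM] gives *mixing*: for $\varphi,\psi\in L^2(G/\Gamma)$ and the invariant probability measure,
$$\int\psi(a_Tz)\varphi(z)\,dz\longrightarrow\int\psi\int\varphi\qquad(T\to\infty).$$

**Lemma 2.2.** *There are a norm on $\mathfrak g$ and a linear complement $\mathfrak s$ to $\mathfrak h$ such that $|\mathrm{Ad}(a_T)\xi|\le|\xi|$ for all $\xi\in\mathfrak s$ and $T\ge1$.*

*Proof.* Identify $\mathfrak g$ with $\bigwedge^2V$ by $(u\wedge v)z=(v,z)u-(u,z)v$. Then $\mathrm{Ad}(a_T)$ acts by $T$ on $x\wedge E$, by $T^{-1}$ on $y\wedge E$, and by $1$ on $\mathbb R\,x\wedge y\oplus\bigwedge^2E$. Choose a Euclidean norm making these spaces orthogonal, and let $\mathfrak q$ be the sum of the last two. It suffices to show $\mathfrak h+\mathfrak q=\mathfrak g$.

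For $e\in E'$, the operator $(x+\lambda y)\wedge e$ has trace zero and image in $[m]$, so it lies in $\mathfrak h$. For $e\in E''$, the operator $(x-\lambda y)\wedge e$ kills $[m]$, so it lies in $\mathfrak h$. In both cases the operator is congruent to $x\wedge e$ modulo $\mathfrak q$. ∎

**Proposition 2.3.** *For every $w\in\Omega_0$, the subspace $[w]$ is a limit of subspaces $\gamma M_{\mathbb R}$ with $\gamma\in\Gamma$.*

*Proof.* Write $w=g\sigma(0)$ with $g\in G$, and let $U_j$ be a shrinking basis of neighbourhoods of $g$. The set $O_j=\{\exp(\xi)h:\xi\in\mathfrak s,\ |\xi|<1/j,\ h\in H\}$ is a neighbourhood of $1$. By mixing, $a_{T_j}O_j\Gamma$ meets $U_j^{-1}\Gamma$ for some $T_j>j$. This gives elements
$$\gamma_j=g_j\,a_{T_j}\exp(\xi_j)h_j\in\Gamma,\qquad g_j\to g,\quad \xi_j\to0.$$
By (1) and Lemma 2.2,
$$\gamma_jm/T_j=g_j\exp(\mathrm{Ad}(a_{T_j})\xi_j)\,\sigma(\lambda/T_j^2)\longrightarrow w.\qquad∎$$

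**Lemma 2.4.** *If the period map has rank at least $r$ at $t$, then $t\in Z^\circ([w])$ for some $w\in\Omega_0$.*

*Proof.* The tangent space of $D$ at $[\omega_t]$ is identified with $V_t\otimes\mathbb C$. The map $\ell:V_t\otimes\mathbb C\to T_t^*B$ is then the transpose of the differential of the period map, so $\bigwedge^r\ell\ne0$. For $[w]\subset V_t$, we have $t\in Z^\circ([w])$ exactly when $(\bigwedge^r\ell)(w)\neq0$.

Choose $\kappa\in V_t$ of square $1$. For orthonormal $u_1,\dots,u_r$ in $V_t\cap\kappa^\perp$, the vectors $(\kappa\pm u_1)\wedge u_2\wedge\dots\wedge u_r$ lie in $\Omega_0$. Since $r\le k$, their sums and differences span $\bigwedge^rV_t$. So $\bigwedge^r\ell$ does not kill all of them. ∎

*Proof of Theorem A.* Let $U\subset B$ be open and non-empty. Choose $t\in U$ where the period map has rank $d$, and choose $w$ by Lemma 2.4. By the implicit function theorem, $Z^\circ(W)$ meets $U$ for every subspace $W$ near $[w]$. By Proposition 2.3, one such subspace is $\gamma M_{\mathbb R}$. ∎

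## 3. Proof of Theorem B

We first count the orbit $\Gamma m$ near $\Omega_0$, using the mixing method of Margulis and Eskin–McMullen [EM]. We then transfer the count to $B$ by fibre integration, in the spirit of [TT].

### 3.1. Counting the orbit

The group $SL(V)$ is transitive on $\mathcal C$. The identity component of a stabiliser is $(SL_r\times SL_{b-r})\ltimes\mathbb R^{r(b-r)}$, which is unimodular and has finite index. So $\mathcal C$ carries a smooth invariant measure $\mathrm{vol}$, which is also $O(V)$-invariant.

Dilation by $T$ multiplies $\mathrm{vol}$ by $T^b$. Indeed, its composite with $\mathrm{diag}(T^{-1/r}I_r,T^{1/(b-r)}I_{b-r})$ fixes the standard $r$-vector, with Jacobian $T^{(1/r+1/(b-r))r(b-r)}=T^b$ there.

Let $\nu_\mu=\mathrm{vol}/dq$ be the induced measure on $\Omega_\mu$. It is $O(V)$-invariant. For $F\in C_c(\Omega)$, the integral $\nu_\mu(F)$ is continuous in $\mu$ by Lemma 2.1, and
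$$\int F(w/T)\,d\nu_\lambda(w)=T^{b-2}\,\nu_{\lambda/T^2}(F).\tag{2}$$

**Lemma 3.1.** *The group $\Gamma_H=\Gamma\cap H$ is a lattice in $H$. For $\psi\in C_c(G/\Gamma)$ and the invariant probability measures,*
$$\int_{H/\Gamma_H}\psi(g\,a_Th\Gamma)\,dh\longrightarrow\int_{G/\Gamma}\psi\qquad(T\to\infty),$$
*uniformly for $g$ in compact subsets of $G$.*

*Proof.* Let $R$ be the radical of $M_{\mathbb Q}$. The connected algebraic stabiliser of $m$ is an extension of $SO(M_{\mathbb Q}/R)\times SO(M_{\mathbb Q}^\perp/R)$ by a unipotent group. Neither quadratic space is a split hyperbolic plane:

- if $R=0$, this follows from the hypothesis and from $b-r\ge3$;
- if $R\ne0$, their signatures are $(0,r-1)$ and $(2,k-r)$.

So the stabiliser has no non-trivial rational character, and $\Gamma_H$ is a lattice by [BH]. In particular, $H$ is unimodular.

By equicontinuity, we may take $g=1$. Since $H/\Gamma_H$ has finite volume, a partition of unity reduces the claim to
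$$\int_H\chi(h)\psi(a_Thz)\,dh\longrightarrow\int\chi\int\psi\tag{3}$$
for $z\in G/\Gamma$ and $\chi\in C_c(H)$ supported near $1$.

In the coordinates $\exp(\xi)h$ near $1$, with $\xi\in\mathfrak s$, Haar measure on $G$ has the form $J(\xi)\,d\xi\,dh$. Choose a continuous $\theta\ge0$ supported in $|\xi|<\varepsilon$ with $\int\theta J=1$. Mixing gives
$$\iint\theta(\xi)J(\xi)\chi(h)\,\psi(a_T\exp(\xi)hz)\,d\xi\,dh\longrightarrow\int\chi\int\psi.$$
By Lemma 2.2 and uniform continuity of $\psi$, the difference between this integral and the one in (3) tends to $0$ with $\varepsilon$, uniformly in $T\ge1$. This proves (3). ∎

**Proposition 3.2.** *There is $c_0>0$ such that*
$$T^{2-b}\sum_{m'\in\Gamma m}F(m'/T)\longrightarrow c_0\,\nu_0(F)$$
*for every bounded Borel function $F$ on $\Omega$ that has compact support and is continuous at $\nu_0$-almost every point.*

*Proof.* By the usual approximation argument for Radon measures, it suffices to treat continuous $F\ge0$. Put $\Phi^F_T(g\Gamma)=\sum_{m'}F(gm'/T)$. Identify $G/H$ with $\Omega_\lambda$. For a normalising constant $c_0>0$, unfolding gives
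$$\int_{G/\Gamma}\Phi^F_T\,\psi=c_0\int_{G/H}F(gm/T)\Big(\int_{H/\Gamma_H}\psi(gh\Gamma)\,dh\Big)d\nu_\lambda(gm).$$

By Lemma 2.1, $\operatorname{supp}F\subset K\sigma(\mathbb R)$ for some compact $K\subset G$. Suppose $F(gm/T)\ne0$. Comparing values of $q$ gives $gm/T=g'\sigma(\lambda/T^2)$ with $g'\in K$, so $gH=g'a_TH$ by (1). Lemma 3.1 and (2) now give
$$T^{2-b}\int\Phi^F_T\,\psi\longrightarrow c_0\,\nu_0(F)\int\psi.$$

Let $O$ be a compact symmetric neighbourhood of $1$ in $G$. Put $F^+(w)=\max_{g\in O}F(gw)$ and $F^-(w)=\min_{g\in O}F(gw)$. Take $\psi\ge0$ of integral $1$ supported in $O\Gamma$. Then
$$\int\Phi_T^{F^-}\psi\le\Phi_T^F(\Gamma)\le\int\Phi_T^{F^+}\psi.$$
Multiply by $T^{2-b}$, let $T\to\infty$, and then shrink $O$. ∎

### 3.2. Transfer to the base

Let $n=\dim B$. We may assume that $\eta$ is real and supported in a small closed coordinate ball $K$.

Extend the form $2(v,\kappa_t)^2-(v,v)$ on $V_t$ to a Euclidean form on $V$ by using $(v,v)$ on $V_t^\perp$. Let $\|\cdot\|_t$ be the induced norm on $\bigwedge^rV$. Let $\chi(t,w)$ be the indicator function of $\frac12<\|w\|_t\le1$, and set
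$$F(w)=\int_{Z^\circ([w])}\chi(t,w)\,\eta.$$
We check that Proposition 3.2 applies to this Borel function.

*Compact support.* The set of $w$ such that $[w]\subset V_t$ and $\frac12\le\|w\|_t\le1$ for some $t\in K$ is a compact subset of $\Omega$.

*Boundedness.* Let $\pi:\mathbb C^n\to\mathbb C^{n-r}$ be a coordinate projection. The sets $K\cap Z(W)\cap\pi^{-1}(z)$ are the fibres of a compact subanalytic family, with parameters $W$ and $z$. By Gabrielov's theorem (see [BM, §3]), they have a uniformly bounded number of connected components.

A point where $\pi|_{Z^\circ(W)}$ is a local isomorphism is isolated in its fibre. By Wirtinger's formula, the volume of a complex submanifold is the sum of the volumes of its coordinate projections, counted with multiplicity. So the volume of $K\cap Z^\circ(W)$ is bounded independently of $W$.

*Continuity almost everywhere.* Choose locally a smooth factorisation $w=w_1\wedge\dots\wedge w_r$ and a smooth lift $\omega$ with $(\omega_t,\bar\omega_t)=1$. Define
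$$\Psi(t,w)=\big((\omega_t,w_j)\big)_{j}\in\mathbb C^r\qquad\text{on } B\times\Omega_0.$$
At a zero of $\Psi$, take $u\in V_t^\perp$ and $v\in V$. The derivative of $\Psi$ in $w$ along $u\wedge v\in\mathfrak g$ is $(\omega_t,u)\cdot((v,w_j))_j$. These vectors span $\mathbb C^r$ over $\mathbb R$. So $\Psi$ is a submersion in the variable $w$ along its zero set $I$, and $I$ is a manifold.

Sard's theorem for $I\to\Omega_0$ shows that $Z([w])=Z^\circ([w])$ for almost every $w$. Next consider the set of $t\in Z^\circ([w])$ with $\|w\|_t\in\{\frac12,1\}$. On each ray in $\Omega_0$, this set has measure zero for all but countably many $w$. When both conditions hold, $F$ is continuous at $w$, by the implicit function theorem and dominated convergence.

*Computation of $\nu_0(F)$.* For $(t,w)\in I$, put $\theta_{t,w}=\bigwedge_j i\,\ell_{w_j}\wedge\bar\ell_{w_j}$. This is the pull-back of the volume form $\bigwedge_j i\,dz_j\wedge d\bar z_j$ by $\Psi(\cdot,w)$ at $t$. Dividing $(\eta\wedge\theta_{t,w})\otimes\nu_0$ by this volume form along $\Psi$ gives a signed measure on $I$. Its density vanishes where $t\notin Z^\circ([w])$. Integrating $\chi$ against it in the two possible orders gives
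$$\nu_0(F)=\int_B\eta\wedge\int_{I_t}\chi(t,w)\,\theta_{t,w}\,d\tau_t(w).\tag{4}$$
Here $I_t=\{w\in\Omega_0:[w]\subset V_t\}$, and $\tau_t$ is the smooth positive measure obtained by dividing $\nu_0$ by the same volume form along $\Psi(t,\cdot)$.

Changing the factorisation of $w$ or the phase of $\omega_t$ changes $\Psi$ by a volume-preserving linear map. So $\tau_t$ depends only on $[\omega_t]$, and does so $O(V)$-equivariantly.

The elements of $I_t$ are the vectors $s(\kappa_t+u_1)\wedge u_2\wedge\dots\wedge u_r$, where $s>0$ and $u_1,\dots,u_k$ is an orthonormal basis of $V_t\cap\kappa_t^\perp$. Such a vector has norm $\sqrt2\,s$. By $O(k)$-invariance, the inner integral in (4) equals
$$c_1\cdot\operatorname{Av}\ \theta_{t,(\kappa_t+u_1)\wedge u_2\wedge\dots\wedge u_r},\qquad c_1=\int_{I_t}\chi\, s^2\,d\tau_t>0,$$
where the average is over all orthonormal bases. The constant $c_1$ does not depend on $([\omega_t],\kappa_t)$, because $O(V)$ is transitive on such pairs.

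The terms mixing $\kappa_t$ and $u_1$ cancel under $u_1\mapsto-u_1$. Put $(k)_j=k(k-1)\cdots(k-j+1)$. Expanding $\beta^j$ shows that a product of $j$ distinct forms $i\,\ell_{u_a}\wedge\bar\ell_{u_a}$ has average $\beta^j/(k)_j$. So the average above is
$$\frac{\alpha\wedge\beta^{r-1}}{(k)_{r-1}}+\frac{\beta^r}{(k)_r}=\frac{\Theta_r}{(k)_r}.$$
With Lemma 2.4, this also proves the last assertion of Theorem B.

*Conclusion.* Put $\Sigma(T)=\sum_{m'\in\Gamma m}F(m'/T)$. The sum in Theorem B is $\sum_{j\ge0}\Sigma(T/2^j)$. The vectors $m'$ are integral, so $\Sigma(T)$ vanishes for small $T$ and is bounded for bounded $T$. By Proposition 3.2, $T^{2-b}\Sigma(T)$ is therefore bounded on $(0,\infty)$. Dominated convergence gives Theorem B, with $c=c_0c_1/\big((k)_r(1-2^{2-b})\big)$. ∎

## 4. Proof of Theorem C

We need a Bertini-type statement for analytic germs.

**Lemma 4.1.** *Let $Y$ be a connected complex manifold. Let $L\subset\mathcal O(Y)$ be a finite-dimensional space containing $1$, whose differentials span a space of dimension at least $2$ at every point. Then there are $f\in L$ and $y\in Y$, with $f(y)=0$ and $df(y)\ne0$, such that every element of $L$ vanishing on the germ of $\{f=0\}$ at $y$ lies in $\mathbb Cf$.*

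*Proof.* Choose $(f_0,y_0)$ with $f_0(y_0)=0$ and $df_0(y_0)\ne0$. Near this point, $L\times Y$ has product coordinates $(f,y',z)\in\mathcal V\times Y'\times\Delta$, with all factors balls and $z=f(y)$. Let $Z_f\cong Y'$ be the slice $z=0$ over $f$.

The restriction maps $L\to\mathcal O(Z_f)$ depend holomorphically on $f$. Replace $\mathcal V$ by a smaller ball on which their rank is maximal. Their kernels then form a holomorphic vector bundle containing the section $f$. We must show that this section spans it.

Let $f\mapsto g_f$ be a holomorphic section that is not identically zero. Write $g_f(y)=z^\mu u$, with $\mu\ge1$ and $u|_{z=0}\not\equiv0$. Differentiate in $f$, at fixed $y$, in directions $h_1,\dots,h_\mu\in L$. This gives
$$\partial_{h_1}\cdots\partial_{h_\mu}g_f=\mu!\,u\,h_1\cdots h_\mu\quad\text{on }Z_f.$$
The left side belongs to $L$. So $u\bar L^\mu\subset\bar L$, where $\bar L=L|_{Z_f}$.

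A holomorphic function on $Z_f$ that multiplies $\bar L$ into itself has an eigenvector, and is therefore constant. As $1\in\bar L$, it follows that $u|_{Z_f}$ is a constant $c(f)$, non-zero for general $f$. If $\mu\ge2$, then $\bar L\cdot\bar L\subset\bar L$ for such $f$. Then $\bar L$ consists of constants, which contradicts the hypothesis on differentials.

So every non-zero section has $\mu=1$. The section $g_f-c(f)f$ vanishes to order at least $2$ along $z=0$, and hence is zero. ∎

*Proof of Theorem C.* Let $U\subset B$ be a small ball on which the period map has rank $d$. Such balls lie in every non-empty open set. Choose a holomorphic lift $\omega$ on $U$ with one linear coordinate equal to $1$. By the identity theorem, $\omega(U)$ spans $S$.

Let $\mathrm{Gr}$ be the Grassmannian of complex $r$-planes in $\Lambda_{\mathbb C}$, and put
$$I^\circ=\{(t,W)\in U\times\mathrm{Gr}:t\in Z^\circ(W)\}.$$
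This is the complement of a proper analytic subset in a Grassmann bundle over $U$, so it is connected. The projection $I^\circ\to\mathrm{Gr}$ is a submersion.

Call $(t,W)\in I^\circ$ *full* if the values of $\omega$ on the germ of $Z^\circ(W)$ at $t$ span $S\cap W^\perp$. By transversality, this space has dimension $\dim S-r$. Since $r<d$, we can apply Lemma 4.1 successively $r$ times, starting from $L=\{(v,\omega):v\in\Lambda_{\mathbb C}\}$. Each step lowers by one both the dimension of the function space and the rank of its differentials. So a full pair exists.

Take a local product chart $\mathcal V\times Y$ for $I^\circ\to\mathrm{Gr}$, with both factors balls. In it, failure of fullness is the vanishing of all minors of size $\dim S-r$ formed from the values of $\omega$ at points of $Y$. These minors are holomorphic on $\mathcal V$. So the non-full pairs form a proper analytic subset of $I^\circ$.

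Since $r<d\le b-2$, Lemma 2.4 gives $(t_0,W_0)\in I^\circ$ with $W_0$ real, admissible and degenerate. Centre the chart at this point. Some minor $\delta$ is not identically zero on $\mathcal V$. We claim that $\delta(\gamma M_{\mathbb C})\ne0$ for some $\gamma M_{\mathbb C}\in\mathcal V$.

Near $W_0$ in the real Grassmannian, let $\bar q$ be the composite of $q$ with a real-analytic local section of $\mathcal C$. By Lemma 2.1 and homogeneity, $d\bar q\ne0$ along $\{\bar q=0\}$. Suppose a real-analytic function near $W_0$ vanishes at all nearby points $\gamma M_{\mathbb R}$. By Proposition 2.3 it vanishes on $\{\bar q=0\}$, so it is divisible by $\bar q$.

Since $M$ is non-degenerate, $\bar q(\gamma M_{\mathbb R})\ne0$, so the quotient vanishes at the same points. The function is thus divisible by every power of $\bar q$, and vanishes near $W_0$. The non-zero holomorphic function $\delta$ cannot vanish on an open set of real points. This proves the claim.

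For this $\gamma$, a connected open piece of $U\cap Z^\circ(\gamma M)$ has periods spanning $S\cap(\gamma M_{\mathbb C})^\perp$. At a very general point $t$ of that piece, $NS(X_t)$ consists of the integral classes orthogonal to the whole span. So $NS(X_t)=\Lambda\cap(S^\perp+\gamma M_{\mathbb C})$. ∎

## 5. Sharpness and the proof of Theorem D

**Lemma 5.1.** *Let $L\subset\Lambda$ have rank $l$. Then $D_L=D\cap L^\perp$ is cut out transversally in $D$. For $l\le j\le b-2$, the points of Picard number $j$ are dense in $D_L$.*

*Proof.* For the identity map of $D$, the map $\ell$ is injective, which gives transversality. Points of $D_L$ are oriented positive planes in the rational subspace $L_{\mathbb R}^\perp$. The rational planes are dense among them and have Picard number $b-2$. At such a point, choose a lattice $L'$ of rank $j$ between $L$ and the Néron–Severi lattice. By transversality, a very general nearby point of $D_{L'}$ has Picard number $j$. ∎

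**Remark 5.2 (sharpness of Theorem A).** Write a small Kuranishi space as $\Delta^d\times\Delta^{b-2-d}$. By Lemma 5.1, the locus $\rho>d$ is a countable union of submanifolds of codimension $d+1$. It therefore misses $\Delta^d\times\{c\}$ for almost every $c$. So the condition $r\le d$ is needed. For $d=1$, compare [CV].

If $r=b-2$, then $M^\perp$ is positive definite of rank $2$. As the plane $\gamma M_{\mathbb R}^\perp$ ranges over a compact subset of $D$, the images of a basis of $M^\perp$ stay bounded. So $\bigcup_\gamma D_{\gamma M}$ is closed and discrete, and its preimage is nowhere dense in every family with $d\geq1$.

*Proof of Theorem D.* We use successive interpolation, in the manner of Stäckel's constructions of transcendental functions with prescribed arithmetic values. Finite interpolation is used in [CV].

Put $N=NS(X)$. By local Torelli, a small ball $\mathbb B\subset D_N$ around the period of $X$ carries a family of deformations of $X$. Regard $\mathbb B$ as a ball in $\mathbb C^n$, where $n=b-2-\rho(X)\ge1$.

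Enumerate $\Lambda\setminus N$ as $v_1,v_2,\dots$, and put $F_i=(v_i,\omega)$ on $\mathbb B$. By Lemma 5.1, $dF_i\ne0$ at the zeros of $F_i$. Also enumerate all pairs $(\Delta_i,j_i)$, where $\Delta_i$ runs through a countable basis of non-empty open subsets of the disc $\Delta$, and $j_i\in P'=P\setminus\{\rho(X)\}$.

Work in the Banach space of continuous maps $\bar\Delta\to\mathbb C^n$ that are holomorphic on $\Delta$. We construct increasing finite sets $\Sigma_i\subset\Delta$ and decreasing closed sets
$$\mathcal K_i=\{\varphi:\ \varphi=\varphi_i\text{ on }\Sigma_i,\ \|\varphi-\varphi_i\|\le\varepsilon_i\},\qquad 0<\varepsilon_i\le 2^{-i},$$
of maps into $\mathbb B$. For $i\ge1$, every $\varphi\in\mathcal K_i$ will satisfy:

- (a) $\rho(\varphi(s))\in P'$ for all $s\in\Sigma_i$, and $\rho(\varphi(s))=j_i$ for some $s\in\Sigma_i\cap\Delta_i$;
- (b) all zeros of $F_i\circ\varphi$ in $\bar\Delta$ lie in $\Sigma_i$.

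Start with $\Sigma_0=\emptyset$, a map $\varphi_0$ into $\mathbb B$, and a small $\varepsilon_0$. If $N$ is non-degenerate, then $\mathbb B$ is open in a smooth quadric of positive dimension in $\mathbb P(N_{\mathbb C}^\perp)$. In that case, choose $\varphi_0$ by interpolation through finitely many points near the centre that span $N_{\mathbb C}^\perp$. For small $\varepsilon_0$, the image of every map in $\mathcal K_0$ still spans.

For the inductive step, put $Q(z)=\prod_{s\in\Sigma_{i-1}}(z-s)$ and $\varphi^c=\varphi_{i-1}+Q\,c$, for small $c\in\mathbb C^n$. Away from $\Sigma_{i-1}$, the function $F_i(\varphi^c(z))$ is a submersion in $c$ at its zeros. By Sard's theorem, for almost every $c$ it has only simple zeros in $\Delta\setminus\Sigma_{i-1}$, and none on the real curve $\partial\Delta$. A zero at $s\in\Sigma_{i-1}$ is also simple for general $c$, since $Q'(s)\ne0$. Fix such a small $c$.

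Let $z_1,\dots,z_e$ be the zeros outside $\Sigma_{i-1}$. Choose a further point $z_0\in\Delta_i$, and put $\Sigma_i=\Sigma_{i-1}\sqcup\{z_0,\dots,z_e\}$. By Lemma 5.1 and Lagrange interpolation, there is $\varphi_i$ arbitrarily close to $\varphi^c$ such that:

- $\varphi_i=\varphi^c$ on $\Sigma_{i-1}$;
- $\rho(\varphi_i(z_a))=j_i$ for $0\le a\le e$;
- $F_i(\varphi_i(z_a))=0$ for $1\le a\le e$.

This gives (a). By Rouché's theorem, $F_i\circ\varphi$ has as many zeros as $F_i\circ\varphi^c$ whenever $\varphi$ is close to $\varphi^c$. If also $\varphi=\varphi_i$ on $\Sigma_i$, then the old zeros persist, so there are no others. Hence (b) and $\mathcal K_i\subset\mathcal K_{i-1}$ hold once $c$, $\varphi_i-\varphi^c$ and $\varepsilon_i$ are chosen small enough, in this order.

By completeness there is $\varphi\in\bigcap\mathcal K_i$. Pull back the family by $\varphi$. By (b), $NS(X_t)=N$ outside the countable set $\bigcup\Sigma_i$. By (a), the other Picard numbers are exactly the elements of $P'$, and each occurs densely. ∎

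## 6. Applications

### Proof of Corollary E

(1) A K3 surface has an elliptic fibration with a section exactly when its Néron–Severi lattice contains the even unimodular hyperbolic plane. By Nikulin's theorem, it is Kummer exactly when its Néron–Severi lattice primitively contains the Kummer lattice, which is negative definite of rank $16$. See [Hu, Chapters 11 and 14]. Theorem A gives density, and Remark 5.2 gives optimality.

(2) Let $\mathfrak M$ be the component of the marked moduli space that contains the fibres. Its stabiliser $\Gamma\subset O(\Lambda)$ has finite index. By the global Torelli theorem, two points of $\mathfrak M$ with the same period are bimeromorphic. See [V, Ma] for both facts.

The component $\mathfrak M$ contains a marked Hilbert scheme $Y_0^{[n]}$, which gives a splitting $\Lambda=\Lambda_{K3}\oplus\mathbb Z\delta$. The K3 period map is surjective on each component of the marked moduli space. So, by deforming $Y_0$, we see that every point of $D\cap\delta^\perp$ is the period of some marked $Y^{[n]}$ in $\mathfrak M$.

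If $t\in Z(\mathbb Z\gamma\delta)$, then changing the marking of $X_t$ by $\gamma^{-1}$ gives a point of $\mathfrak M$ with period in $\delta^\perp$. So $X_t$ is bimeromorphic to some $Y^{[n]}$. Such $t$ are dense by Theorem A. ∎

### Proof of Theorem F

We use two published results. For a deformation class with $b\ge5$, there is an integer $A\ge1$ such that the following hold for every projective $X$ in the class.

- **(i)** Every class of positive square on the boundary of the nef cone is orthogonal to some $z\in NS(X)$ with $-A\le(z,z)<0$. This is the description of the Kähler cone by MBM classes [AV1], together with the boundedness of their squares [AV2].
- **(ii)** The group $\operatorname{Aut}(X)$ has a rational polyhedral fundamental domain on the convex hull of the rational nef classes. This is the cone theorem of [MY], whose boundedness hypothesis is supplied by [AV2]. In particular, if $\operatorname{Aut}(X)$ is finite, the nef cone is rational polyhedral.

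The next lemma is Nikulin's "narrow part of a polyhedron" argument [N]. It applies here because it does not require the walls to come from a reflection group.

**Lemma 6.1.** *If $X$ is projective, $\operatorname{Aut}(X)$ is finite and $\rho=\rho(X)\ge3$, then $|\operatorname{disc}NS(X)|\le(9A)^\rho$.*

*Proof.* By (ii), the nef cone has finitely many facets. Each has dimension at least $2$ and lies in the closed positive cone, so its relative interior consists of classes of positive square. By (i) and countability, the $i$-th facet lies in $z_i^\perp$ for some $z_i\in NS(X)$ with $-A\le(z_i,z_i)<0$.

Fix a real ample class $o$ of square $1$. Rescale $z_i$ to a vector $n_i$ of square $-1$ with $s_i=(n_i,o)>0$. Number the facets so that $s_0$ is maximal. The vector
$$o'=\frac{o+s_0n_0}{\sqrt{1+s_0^2}}$$
has square $1$ and is orthogonal to $n_0$.

Suppose facet $i$ is adjacent to facet $0$. As $\rho\ge3$, they share a non-zero nef class. Its orthogonal complement is negative semidefinite, so $|(n_0,n_i)|\le1$. Hence
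$$|(n_i,o')|\le\frac{s_i+s_0}{\sqrt{1+s_0^2}}<2.$$
The positive definite form $2(v,o')^2-(v,v)$ is therefore at most $9A$ on $z_0$ and on all adjacent $z_i$.

These vectors span $NS(X)_{\mathbb R}$, since facet $0$ contains no line. The positive form has the same absolute determinant as the original form. Hadamard's inequality now gives the bound. ∎

*Proof of Theorem F.* Let $h\in N$ be the polarisation, and let $U\subset B$ be non-empty, open and relatively compact.

Suppose $t\in U$ has $\rho(X_t)>\operatorname{rk}N$ and $|\operatorname{disc}NS(X_t)|\le(9A)^{b}$. Then $NS(X_t)\cap h^\perp$ is a negative definite integral lattice of bounded discriminant. By Minkowski's second theorem, it is spanned over $\mathbb Q$ by vectors of bounded square. One of them, $v$, is not in $N$.

The vectors of bounded square that are orthogonal to $h$ and to some $\omega_s$ with $s\in\bar U$ form a bounded set. So there are finitely many possible $v$, and $t$ lies in one of finitely many proper analytic subsets $Z(\mathbb Zv)$. Shrink $U$ to avoid them. Lemma 6.1 then gives:

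> (∗) If $t\in U$, $\rho(X_t)>\operatorname{rk}N$ and $\rho(X_t)\ge3$, then $\operatorname{Aut}(X_t)$ is infinite.

If $\operatorname{rk}N\ge2$, Theorem A provides such a $t$.

Suppose $\operatorname{rk}N=1$. We use a quadratic residue obstruction, as in [ASV]. Choose a prime
$$p\equiv-1\pmod{8\cdot A!\cdot(h,h)\cdot|\operatorname{disc}\Lambda|}.$$
By quadratic reciprocity, $(h,h)$ is a non-zero square modulo $p$, while $-1,\dots,-A$ are non-squares.

The lattice $(\Lambda\cap h^\perp)\otimes\mathbb Z_p$ is unimodular of rank at least $3$, so it contains a hyperbolic plane. Hence there is a primitive $v\in\Lambda\cap h^\perp$ whose square has $p$-adic valuation $1$. Apply Theorem A to $M=\mathbb Zv$ and the principal congruence subgroup $\Gamma$ of level $p^2$. We obtain $t\in U$ and $\gamma\in\Gamma$ with $\gamma v\in NS(X_t)$.

The Gram matrix of $h,\gamma v$ is congruent to $\operatorname{diag}((h,h),(v,v))$ modulo $p^2$, so its determinant has valuation $1$. Therefore the saturation $L$ of $\mathbb Zh+\mathbb Z\gamma v$ has no non-zero isotropic vector, and contains $\mathbb Zh+\mathbb Z\gamma v$ with index prime to $p$. Every value $(z,z)$ on $L$ is then a square modulo $p$. So $L$ represents none of $-1,\dots,-A$.

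If $\rho(X_t)\ge3$, apply (∗). Otherwise $NS(X_t)=L$. By (i), both boundary rays of the nef cone are then isotropic, and hence irrational. By (ii), $\operatorname{Aut}(X_t)$ is infinite. ∎
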